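\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kh}{\operatorname{Kh}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\br}[1]{[\![#1]\!]}

\title{Khovanov Homology Does Not Detect Roll-Spinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every knot $K$, we prove that the roll-spun slice disks of $K\#-K$ induce the same map on Khovanov homology as the standard disk, up to sign. This answers a question of Yoon, who proved the equality after composing with a saddle. The result holds with arbitrary coefficients and for the Lee and Bar-Natan deformations. It follows from a calculation in the universal Khovanov complex: sliding one summand of a connected sum through another is homotopic to the identity, up to sign.
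\end{abstract}

\maketitle

\section{Introduction}

A surface in the $4$-ball induces a map on Khovanov homology \cite{Kho00}, which up to sign depends only on its isotopy class rel boundary \cite{Jac04, BN05, MWW22}. These maps distinguish slice disks \cite{SS22}, including exotic ones \cite{HS24}. Knot Floer homology has similar maps, and one of their first applications was to the slice disks of $K\#-K$ obtained by Litherland's deform-spinning \cite{Lit79}. Juh\'asz and Zemke \cite{JZ20} showed that knot Floer homology can distinguish the \emph{roll-spun} disk $D_{\mathrm{roll}}$ from the standard disk $D_0$. Yoon \cite{Yoo26} asked whether Khovanov homology can do the same for some $K$, and proved that the two maps agree after composition with the saddle $K\sqcup -K\to K\#-K$. This decides the question when the saddle is surjective on homology. Surjectivity fails already for the figure-eight knot (Remark \ref{rem:saddle}).

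We answer Yoon's question in the negative. For every knot $K$ and every coefficient ring,
$$\kh(D_{\mathrm{roll}})=\pm\kh(D_0),$$
and the same is true in Lee and Bar-Natan homology. The two disks differ by the trace of a loop of knots, in which the summand $-K$ is made small and carried once around $K$. We prove that for any two knots $K$ and $J$, carrying $J$ around $K$ acts as plus or minus the identity on the universal Khovanov complex of $K\#J$, up to homotopy.

Section \ref{sec:background} collects the facts we need about this complex. In Section \ref{sec:local}, we use the fact that the universal Frobenius algebra is a polynomial ring to replace the complex of $K\#J$ by a mapping cone, in which the position of $J$ is recorded by a single dot. In Section \ref{sec:slide}, we show that moving $J$ past a crossing acts on this cone by an elementary matrix. Its off-diagonal entry is the homotopy which moves a dot past that crossing. The entries add under composition, and for a knot their sum is zero.

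Several ingredients are borrowed. Wehrli \cite{Weh10}, following an idea of Bar-Natan, used dot homotopies to move tangles in his proof of mutation invariance. The vanishing of their sum along a knot appears in Sano's work \cite{San26}. Filtering a composite of Reidemeister maps by the crossings of the tangle being passed is the method used for the sweep-around move by Morrison, Walker, and Wedrich \cite{MWW22}. The analogous calculation in knot Floer homology is Sarkar's formula for moving basepoints \cite{Sar15}, where the correction term need not vanish.

Section \ref{sec:disks} contains the applications. We show that the map induced by a deform-spun disk depends only on the symmetry of $K$ underlying the deformation. For every nontrivial $K$, we obtain infinitely many slice disks of $K\#-K$ which are not even topologically isotopic rel boundary, but which all induce the same map. This complements the theorem of Ren and Zhan \cite{RZ26} that Khovanov homology does not detect rim surgery, an operation on surfaces of positive genus.

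\section{Background on the Universal Khovanov Complex}\label{sec:background}

This section fixes our conventions and records two lemmas. We work with Bar-Natan's complexes for tangles \cite{BN05}, using dots and the universal Frobenius algebra of \cite{Kho06}. Orientations affect these complexes only through overall grading shifts, which we suppress. Tensor products carry the Koszul signs, and $\simeq$ denotes chain homotopy.

\subsection{Complexes and Cobordism Maps}
Let
$$R=\Z[h,t],\qquad A=R[X]/(X^2-hX-t),$$
where $X$, $h$, and $t$ have quantum degrees $-2$, $-2$, and $-4$. The counit of $A$ is given by $\varepsilon(1)=0$ and $\varepsilon(X)=1$, and the comultiplication is
$$\Delta(a)=(a\otimes 1)(X\otimes 1+1\otimes X-h).$$
Tensor powers of $A$ are taken over $R$.

A tangle diagram $T$ in a disk has a complex $\br{T}$. Its terms are direct sums of crossingless tangles. Morphisms are matrices of $R$-linear combinations of dotted cobordisms, modulo the relations given by $A$, with a dot standing for $X$. In particular, a neck equals the sum of the two ways to cut it and dot one side, minus $h$ times the undotted cut surface. A closed circle can be \emph{delooped}, that is, replaced by a tensor factor $A$. Gluing diagrams corresponds to tensoring their complexes.

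For a link, delooping gives a complex of free $R$-modules. The Khovanov, Lee, and Bar-Natan complexes are its specializations $h=t=0$, $h=0$, and $t=0$, respectively.

\begin{theorem}[\cite{BN05}]\label{thm:functor}
A tangle cobordism induces a chain map, which up to sign and homotopy depends only on its isotopy class rel boundary. These maps respect composition and gluing.
\end{theorem}

For links, this theorem concerns isotopies in $\R^3\times[0,1]$. In Section \ref{sec:disks} we also use that the maps on Khovanov, Lee, and Bar-Natan homology are invariant, up to sign, under isotopies in $S^3\times[0,1]$ and $B^4$ \cite{MWW22, LS22}.

\subsection{Dots}
A point $p$ on an edge of $T$ defines a chain map $X_p\colon\br{T}\to\br{T}$, which places a dot at $p$. It satisfies $X_p^2=hX_p+t$. For a crossing $c$, let $\chi_c$ be the saddle from the $1$-smoothing of $c$ back to its $0$-smoothing, tensored with the identity on the rest of the diagram. If $p$ and $q$ are opposite ends of $c$, then
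\begin{equation}\label{eq:dot}
d\chi_c+\chi_c d=X_p+X_q-h.
\end{equation}
Indeed, in either smoothing the left side is a neck joining the two local arcs, and $p$ and $q$ lie on different arcs. This homotopy is well known; see \cite{Weh10, BS15, San26}. Note that the same map $\chi_c$ serves for both strands of $c$.

\subsection{Maps Between Braid Complexes}
The first lemma is a form of Bar-Natan's observation that braids have very few automorphisms \cite[Section 8]{BN05}.

\begin{lemma}\label{lem:braid}
Let $T$ be a braid diagram on $m$ strands. Every chain map $\br{T}\to\br{T}$ of nonzero homological degree is null-homotopic. The homotopy classes of chain maps of homological degree zero form the ring $A^{\otimes m}$, generated over $R$ by the dots at the bottom endpoints.
\end{lemma}

\begin{proof}
By Reidemeister II invariance, stacking $T^{-1}$ on top is an equivalence of homotopy categories. It preserves the dots at the bottom, so we may assume $T$ is the trivial braid. Then $\br{T}$ is a single object, whose endomorphism ring is $A^{\otimes m}$.
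\end{proof}

The ring $A^{\otimes m}$ is torsion-free, and its part of quantum degree zero is $\Z$.

\begin{lemma}\label{lem:R3}
Suppose a Reidemeister III move carries a strand over, or under, a crossing $c$ of two other strands. The induced map is homotopic to a chain map with no component from the $1$-smoothing of $c$ to its $0$-smoothing, and whose two diagonal components are homotopy equivalences.
\end{lemma}

\begin{proof}
Work in the disk of the move. The two complexes are the cones of the saddle maps $s\colon\br{T_0}\to\br{T_1}$ and $s'\colon\br{T_0'}\to\br{T_1'}$ at $c$. Moving the strand gives homotopy equivalences $f_i\colon\br{T_i}\to\br{T_i'}$. The moving strand stays above, or below, the saddle, so $f_1s$ and $s'f_0$ are induced by isotopic cobordisms. After changing the sign of $f_1$ if necessary, Theorem \ref{thm:functor} gives $f_1s\simeq s'f_0$. The maps $f_0$, $f_1$ and a choice of homotopy define a triangular homotopy equivalence between the cones, of bidegree zero. Both diagrams are $3$-braids, so by Lemma \ref{lem:braid} it agrees with the Reidemeister III map up to sign and homotopy.
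\end{proof}

\section{The Complex of a Local Knot}\label{sec:local}

In this section, we give two models for the complex of a diagram with a small knot tied into one edge. Fix a tangle diagram $J$ in a rectangle, with one endpoint on the left side and one on the right. We write $T\#_pJ$ for the diagram obtained by inserting $J$ into $T$ at $p$.

\subsection{The Tensor Product Model}
A resolution $J_v$ of $J$ consists of one arc and $k(v)$ circles. Let $|v|$ be its number of $1$-smoothings, and put
$$M_v=A\otimes_R A^{\otimes k(v)}=A\otimes_\Z W_v.$$
Here the first factor belongs to the arc, and $W_v$ is the free abelian group on the labelings of the circles by $1$ and $X$. The merge and split maps make $M=\bigoplus_v M_v$ a complex of free $A$-modules. Each edge map $d_{vw}\colon M_v\to M_w$ is a nonzero matrix over $A$.

Let $N=\br{T}$. Call a chain map $x\colon N\to N$ of bidegree $(0,-2)$ a \emph{root} if $x^2=hx+t$. A root defines an action of $A$ on $N$, and we write $N\otimes_xM$ for the tensor product over $A$. Explicitly, it is $\bigoplus_v N\otimes W_v$, with differential given by that of $N$ together with the matrices $d_{vw}(x)$. Delooping the circles of each $J_v$ gives
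\begin{equation}\label{eq:model}
\br{T\#_pJ}\cong N\otimes_{X_p}M.
\end{equation}

If $x$ is a root, then so is $h-x$, and the two give isomorphic complexes. To see this, let $\sigma$ be the $R$-algebra involution of $A$ with $\sigma(X)=h-X$. It commutes with multiplication, and $(\sigma\otimes\sigma)\Delta=-\Delta\sigma$. Every directed path from the all-$0$ resolution to $v$ contains exactly $s(v)=\frac12(|v|+k(v)-k(0))$ splits. The maps $(-1)^{s(v)}\sigma^{\otimes(k(v)+1)}$ therefore form a $\sigma$-semilinear chain involution of $M$. It induces an isomorphism
\begin{equation}\label{eq:conj}
N\otimes_xM\cong N\otimes_{h-x}M,
\end{equation}
which acts as $\pm1\otimes\sigma^{\otimes k(v)}$ on the summand $N\otimes W_v=N\otimes_RA^{\otimes k(v)}$.

\subsection{The Mapping Cone Model}
Since $t=X^2-hX$ in $A$, we have
$$A=S[X],\qquad\text{where } S=\Z[h].$$
We may thus regard the entries of the $d_{vw}$ as polynomials in $h$ and $X$ alone, and form the complex
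$$N\otimes_SM=\bigoplus_v N[X]\otimes W_v,\qquad N[X]=\bigoplus_{i\geq 0}NX^i.$$
It does not depend on a root. To make sense of it, we enlarge the cobordism category by countable direct sums, with column-finite matrices as morphisms. This creates no new maps or homotopies between the original complexes.

For a root $x$, let $L_x$ be the mapping cone of the chain map $x-X$ on $N\otimes_SM$. Its differential is
$$(a,b)\longmapsto\bigl(-da,\ (x-X)a+db\bigr).$$
Define $\pi_x\colon L_x\to N\otimes_xM$ by discarding $a$ and substituting $x$ for $X$ in $b$. Let $L_{x,v}$ be the cone of $x-X$ on the single summand $N[X]\otimes W_v$. Let $i_v\colon N\otimes W_v\to L_{x,v}$ be the inclusion of the constant polynomials into the second coordinate.

\begin{lemma}\label{lem:cone}
The maps $\pi_x$ and $i_v$ are homotopy equivalences.
\end{lemma}

\begin{proof}
By division with remainder, the map $N\oplus N[X]\to N[X]$ given by $(n,f)\mapsto n+(x-X)f$ is an isomorphism. Hence the sequence of complexes
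$$0\longrightarrow N\otimes_SM\xrightarrow{\ x-X\ }N\otimes_SM\longrightarrow N\otimes_xM\longrightarrow 0$$
is split exact in each homological degree. For such a sequence, the projection from the cone of the first map to the quotient is a homotopy equivalence. This proves the claim for $\pi_x$. The same argument applies to the projection $L_{x,v}\to N\otimes W_v$, and $i_v$ is a chain map which is a right inverse of that projection.
\end{proof}

Suppose now that $x$ and $x'$ are roots, and that $\eta\colon N\to N$ is a homotopy with $d\eta+\eta d=x-x'$. The formula for the differential shows that
$$U_\eta\colon L_x\to L_{x'},\qquad U_\eta(a,b)=(a,\ b+\eta a),$$
is an isomorphism of complexes. If $\eta'$ is a homotopy from $x'$ to a third root, then
\begin{equation}\label{eq:add}
U_{\eta'}U_\eta=U_{\eta+\eta'}.
\end{equation}

\begin{remark}
The variable $t$ is essential here. The algebra $\Z[X]/(X^2)$ has no finite free resolution as a bimodule over itself, so the two-term model has no direct analogue over that algebra. We specialize $h$ and $t$ only after all homotopies have been constructed.
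\end{remark}

\section{Calculating Slide Maps}\label{sec:slide}

We now compute the map induced by \emph{sliding} $J$ along a strand of a diagram. By this we mean the isotopy which moves a very small copy of $J$ along the strand while keeping it parallel to the plane of projection.

\subsection{Sliding Through a Crossing}
Let $T$ be the four-ended diagram with a single crossing, let $N=\br{T}$, and let $p$ and $q$ be the two ends of either strand. Sliding $J$ from $p$ to $q$ induces a map $\br{T\#_pJ}\to\br{T\#_qJ}$. Let
$$(x,x')=(X_p,\ h-X_q)\qquad\text{or}\qquad(x,x')=(h-X_p,\ X_q).$$
In both cases $x\simeq x'$, by \eqref{eq:dot}. We use \eqref{eq:model} on both sides, and \eqref{eq:conj} on exactly one side, to regard the induced map as
$$\rho\colon N\otimes_xM\to N\otimes_{x'}M.$$

\begin{proposition}\label{prop:crossing}
If $d\eta+\eta d=x-x'$, then $\rho\,\pi_x\simeq\pm\pi_{x'}U_\eta$.
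\end{proposition}

\begin{proof}
Call a map \emph{filtered} if its component from $v$ to $w$ vanishes unless $w=v$ or $|w|>|v|$. The plan is to show that both sides are filtered and have the same diagonal components, and then that these components determine the homotopy class.

\smallskip\noindent\emph{Step 1: $\rho$ may be taken to be filtered.}
View the slide from the position of $J$. The other strand of $T$ is then a vertical line which sweeps once across the rectangle, entirely over or entirely under $J$. Put $J$ in general position. The sweep consists of a Reidemeister II move at each vertical tangency of $J$, and a Reidemeister III move at each crossing of $J$. The first kind of move does not involve the crossings of $J$, so its map preserves $v$. For the second kind we use the map of Lemma \ref{lem:R3}. The composite $\rho$ is then filtered. Each diagonal component
$$\rho_v\colon N\otimes W_v\to N\otimes W_v$$
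is a composite of homotopy equivalences supported in the disks of the moves, together with one application of $\pm1\otimes\sigma^{\otimes k(v)}$.

\smallskip\noindent\emph{Step 2: $\rho_v\simeq\epsilon_v\,\id$ for some sign $\epsilon_v$.}
Put $k=k(v)$. Mark a generic point on each circle of $J_v$, outside the disks of the moves, and let $Y_1,\dots,Y_k$ be the dots at these points. Each of the local equivalences commutes with $Y_i$. The vertical line passes the $i$th point exactly once. At that moment the point changes sides of a crossing, so by \eqref{eq:dot} the map $Y_i$ is replaced by $h-Y_i$, up to homotopy. The factor $\sigma^{\otimes k}$ makes the same replacement. Hence $\rho_vY_i\simeq Y_i\rho_v$ for all $i$.

By Lemma \ref{lem:braid}, the homotopy classes of endomorphisms of $N$ form the ring $B=A^{\otimes2}$. The homotopy class of $\rho_v$ is therefore a $B$-linear automorphism of $B\otimes_RA^{\otimes k}=A^{\otimes(k+2)}$. As it commutes with the $Y_i$, it is multiplication by a unit of this ring. It has quantum degree zero, so this unit is $\pm1$.

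\smallskip\noindent\emph{Step 3: the signs agree.}
Let $v\to w$ be an edge of the cube. Since $\rho$ is a filtered chain map, the component of $d\rho=\rho d$ from $v$ to $w$ gives
$$d_{vw}(x')\,\rho_v\simeq\rho_w\,d_{vw}(x).$$
We have $x=x'$ in $B$, so $(\epsilon_v-\epsilon_w)\,d_{vw}(x)=0$ as a matrix over $B$. View $T$ as a braid with $p$ at the bottom. Then Lemma \ref{lem:braid} shows that the homomorphism $A\to B$ sending $X$ to $x$ is injective, so $d_{vw}(x)\neq0$. As $B$ is torsion-free, $\epsilon_v=\epsilon_w$. The cube is connected, so all the $\epsilon_v$ equal one sign $\epsilon$.

\smallskip\noindent\emph{Step 4: the difference is null-homotopic.}
Consider the filtered chain map
$$f=\rho\,\pi_x-\epsilon\,\pi_{x'}U_\eta\colon L_x\to N\otimes_{x'}M.$$
Its diagonal components satisfy $f_vi_v=\rho_v-\epsilon\,\id\simeq0$. By Lemma \ref{lem:cone}, each $f_v$ is null-homotopic. Let $H$ be the direct sum of chosen null-homotopies. After replacing $f$ by $f-(dH+Hd)$, we may assume $f$ raises $|v|$ by at least one.

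Suppose that $f$ raises $|v|$ by at least $r\geq1$. When $|w|=|v|+r$, the component of $f$ from $L_{x,v}$ to $N\otimes W_w$ is a chain map. Since $f$ preserves the total homological degree, this component lowers the homological degree in $N$ by $r$. By Lemma \ref{lem:cone}, its source and target are homotopy equivalent to finite sums of copies of $N$, shifted only in quantum degree. So it is null-homotopic by Lemma \ref{lem:braid}. Subtracting a boundary as before, we may assume $f$ raises $|v|$ by at least $r+1$. Once $r$ exceeds the number of crossings of $J$, we have $f=0$.
\end{proof}

\subsection{Sliding Through a Knot}
Let $K$ be a diagram of a long knot, meaning a two-ended tangle with no closed components. Its endpoints lie on the same arc in every resolution, so the dots at the two ends are the same chain map $x_0$. By \eqref{eq:model}, inserting $J$ at either end gives the same complex $\br{K}\otimes_{x_0}M$.

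\begin{theorem}\label{thm:slide}
Sliding $J$ from one end of a long knot $K$ to the other induces a map homotopic to $\pm\id$ on $\br{K}\otimes_{x_0}M$.
\end{theorem}

\begin{proof}
Suppose $K$ has $n$ crossings. Traveling along $K$, we meet edges $p_0,\dots,p_{2n}$, and we pass a crossing $c_j$ between $p_{j-1}$ and $p_j$. Each crossing occurs twice in this list. Put
$$x_j=\begin{cases}X_{p_j}&j\text{ even},\\ h-X_{p_j}&j\text{ odd},\end{cases}
\qquad\qquad\eta_j=(-1)^{j-1}\chi_{c_j}.$$
Then $x_{2n}=x_0$, and \eqref{eq:dot} gives $d\eta_j+\eta_jd=x_{j-1}-x_j$. Identify $\br{K\#_{p_j}J}$ with $\br{K}\otimes_{x_j}M$, using \eqref{eq:conj} when $j$ is odd. Let $\rho^{(j)}$ be the map induced by sliding from $p_{j-1}$ to $p_j$.

Apply Proposition \ref{prop:crossing} in a small disk around $c_j$, and tensor with the complex of the rest of $K$. The constructions of Section \ref{sec:local} commute with this tensor product, so
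$$\rho^{(j)}\pi_{x_{j-1}}\simeq\pm\pi_{x_j}U_{\eta_j}.$$
Composing these relations and using \eqref{eq:add}, we find
$$\rho^{(2n)}\cdots\rho^{(1)}\pi_{x_0}\simeq\pm\pi_{x_0}U_\xi,\qquad\text{where }\ \xi=\sum_{j=1}^{2n}(-1)^{j-1}\chi_{c_j}.$$

We claim that $\xi=0$; this is the parity argument in \cite{San26}. Suppose $c_j=c_{j'}$ with $j<j'$. Close up $K$ without adding crossings, and smooth $c_j$ according to the orientation. This produces two closed plane curves, one of which is the part of $K$ between the two visits. That curve passes each of its self-crossings twice, and it meets the other curve an even number of times. So $j'-j-1$ is even, and the $j$th and $j'$th terms of $\xi$ cancel.

Thus $U_\xi$ is the identity. Since $\pi_{x_0}$ is a homotopy equivalence, $\rho^{(2n)}\cdots\rho^{(1)}\simeq\pm\id$.
\end{proof}

\begin{remark}
Sliding the summands of $K_1\#\cdots\#K_m$ through one another produces a braid group's worth of isotopies \cite{Bud07}. By Theorem \ref{thm:slide}, each slide simply transposes two tensor factors, up to sign and homotopy. In particular, every pure braid acts as $\pm\id$.
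\end{remark}

\begin{remark}
The tangle $J$ may have closed components, but the proof needs $K$ to have none. A crossing with a closed component of $K$ would contribute to $\xi$ only once.
\end{remark}

\section{Applications to Slice Disks}\label{sec:disks}

Here we pass from long knots to closed knots, and then to the disks they bound.

\subsection{Swallow-Follow Loops}
Let $K$ and $J$ be knots, and let $\nu K\cong S^1\times D^2$ be a tubular neighborhood of $K\subset\R^3$. Place $K\#J$ in $\nu K$ so that it agrees with $K$ outside a small ball. The torus $S^1\times S^1$ acts on $\nu K$ by rotations. Each class $\alpha\in H_1(\partial\nu K)$ therefore determines a loop of knots based at $K\#J$. We write
$$\Sigma_\alpha\colon K\#J\to K\#J$$
for its trace. Up to isotopy, $\Sigma_{\alpha+\alpha'}=\Sigma_\alpha\circ\Sigma_{\alpha'}$. Let $\mu$ and $\lambda$ be the meridian and the Seifert longitude of $K$.

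\begin{theorem}\label{thm:loop}
For all $K$, $J$, and $\alpha$, the map induced by $\Sigma_\alpha$ on $\br{K\#J}$ is homotopic to $\pm\id$ over $\Z[h,t]$.
\end{theorem}

\begin{proof}
Changing the diagram of $K$ conjugates the map by a homotopy equivalence, so we may use any diagram. Choose one of writhe $w$. Its blackboard longitude is $\lambda+w\mu$, and the corresponding loop slides $J$ once around the diagram. Cut the diagram open next to $J$. The loop is then the slide of Theorem \ref{thm:slide}, followed by a planar isotopy along the closing arc, which induces the identity under \eqref{eq:model}. This proves the theorem for $\alpha=\lambda+w\mu$. Every integer $w$ is the writhe of a diagram of $K$, and these classes generate $H_1(\partial\nu K)$.
\end{proof}

\subsection{Deform-Spun Disks}
We recall the construction from \cite{Lit79, JZ20}. Remove from $(S^3,K)$ a small ball $B\subset\nu K$ meeting $K$ in an unknotted arc. This leaves a knotted arc $a\subset B^3$. The standard slice disk of $K\#-K$ is
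$$D_0=a\times[0,1]\subset B^3\times[0,1].$$
A \emph{deformation} is a diffeomorphism $\varphi$ of $(B^3,a)$ which is the identity near $\partial B^3$. Choose an isotopy $\varphi_s$ of $B^3$, rel boundary, from the identity to $\varphi$. The \emph{deform-spun disk} is
$$D_\varphi=\bigcup_{s\in[0,1]}\varphi_s(a)\times\{s\}.$$
Its isotopy class rel boundary depends only on the isotopy class of the deformation \cite[Lemma 3.3]{JZ20}. Extending $\varphi$ by the identity over $B$ gives its \emph{underlying symmetry}, an element of $\pi_0\Diff(S^3,K)$.

For $\alpha\in H_1(\partial\nu K)$, let $\tau_\alpha$ be the Dehn twist in the direction $\alpha$, supported in a collar of $\partial\nu K$ outside $\nu K$. The deformation $\tau_\mu$ is the \emph{twist}, and $\tau_\lambda$ is the \emph{roll}. The roll-spun disk is $D_{\mathrm{roll}}=D_{\tau_\lambda}$.

\begin{lemma}\label{lem:spun}
For every deformation $\varphi$, the disk $D_{\tau_\alpha\varphi}$ is isotopic rel boundary to $\Sigma_{\pm\alpha}\circ D_\varphi$, where $J=-K$.
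\end{lemma}

\begin{proof}
For the roll, this observation appears in \cite{JZ20, Yoo26}. In general, push the part of $D_{\tau_\alpha\varphi}$ coming from $\tau_\alpha$ into a collar of $\partial B^4$. The disk becomes $D_\varphi$ followed by the trace of $K\#-K$ under an isotopy of $S^3$ from the identity to $\tau_\alpha$. A second such isotopy rotates $\nu K$ once in the direction $\pm\alpha$ and is damped out across the support of $\tau_\alpha$. Its trace is $\Sigma_{\pm\alpha}$. The two isotopies differ by a loop in $\Diff(S^3)$, which is homotopic to a loop in $SO(4)$ by \cite{Hat83}. The trace of a loop in $SO(4)$ can be removed, rel boundary, by rotating the interior of $B^4$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be any knot, and let $\varphi$ and $\varphi'$ be deformations with the same underlying symmetry. Then $D_\varphi$ and $D_{\varphi'}$ induce the same map, up to sign, on Khovanov, Lee, and Bar-Natan homology with coefficients in any commutative ring. This holds whether the disks are read as cobordisms to or from the empty link. In particular, $\kh(D_{\mathrm{roll}})=\pm\kh(D_0)$.
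\end{theorem}

\begin{proof}
Restricting diffeomorphisms of $(S^3,K)$ to $B$ is a fibration whose fiber is the group of deformations. The relevant component of its base is the space of embeddings $(B,B\cap K)\to(S^3,K)$ preserving both orientations. This space is homotopy equivalent to the unit normal bundle of $K$, a torus, and the connecting homomorphism sends $\alpha$ to $\tau_\alpha^{\pm1}$. Hence $\varphi'$ is isotopic to $\tau_\alpha\varphi$ for some $\alpha$, and each $\tau_\alpha$ has trivial underlying symmetry.

By Lemma \ref{lem:spun}, the maps of the two disks differ by composition with the map of $\Sigma_\alpha$ or of its reverse $\Sigma_{-\alpha}$. By Theorem \ref{thm:loop}, these maps are homotopic to $\pm\id$ over $\Z[h,t]$. They remain so after any specialization of $h$ and $t$ and any change of coefficients.
\end{proof}

\begin{corollary}
If $K$ is a hyperbolic knot or a torus knot, then its deform-spun disks induce only finitely many maps on Khovanov homology.
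\end{corollary}

\begin{proof}
For these knots the symmetry group $\pi_0\Diff(S^3,K)$ is finite.
\end{proof}

\begin{remark}\label{rem:saddle}
Theorem \ref{thm:main} does not follow from the surjectivity criterion in \cite{Yoo26}. When $h=t=0$, the saddle $K\sqcup -K\to K\#-K$ is surjective on chains, and its kernel is isomorphic to a shifted copy of the complex of $K\#-K$. Surjectivity on integral or rational homology would therefore force
$$\bigl(\dim\kh(K;\Q)\bigr)^2=2\dim\kh(K\#-K;\Q).$$
For the figure-eight knot, the two sides are $36$ and $52$.
\end{remark}

\subsection{Distinct Disks with Equal Maps}
Juh\'asz and Zemke show that knot Floer homology distinguishes $D_{\mathrm{roll}}$ from $D_0$ when $K$ is the figure-eight knot \cite{JZ20}. By Theorem \ref{thm:main}, their invariant of a slice disk is therefore not determined by the Khovanov, Lee, and Bar-Natan maps of that disk. In fact, an elementary argument with the fundamental group shows that rolling changes the disk for every nontrivial knot.

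\begin{corollary}
Let $K$ be a nontrivial knot. The disks $D_k=D_{\tau_{k\lambda}}$, for $k\in\Z$, are pairwise distinct up to topological ambient isotopy rel boundary. Up to sign, they all induce the same maps on Khovanov, Lee, and Bar-Natan homology.
\end{corollary}

\begin{proof}
The second statement is Theorem \ref{thm:main}. For the first, let $G$ be the group of $K$. The group of $K\#-K$ is an amalgam $G_+*_{\langle\mu\rangle}G_-$ of two copies of $G$, where $G_+$ is carried by the exterior of $\nu K$. The inclusion into $B^4\setminus D_0$ induces the homomorphism $f_0$ to $G$ which is the identity on each copy.

The diffeomorphism $(y,s)\mapsto(\varphi_s(y),s)$, with $\varphi=\tau_{k\lambda}$, takes $D_0$ to $D_k$ and restricts to $\tau_{k\lambda}$ on the boundary. This Dehn twist fixes $G_-$ and conjugates $G_+$ by $\lambda^{\pm k}$. So the inclusion into $B^4\setminus D_k$ has the same kernel as the surjection $f_k$ which is the identity on $G_-$ and conjugation by $\lambda^{\mp k}$ on $G_+$.

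Suppose $D_k$ and $D_l$ are isotopic rel boundary. Then $f_k$ and $f_l$ have the same kernel, so they differ by an automorphism of $G$. Restricting to $G_-$ shows that this automorphism is the identity. Restricting to $G_+$ then shows that $\lambda^{k-l}$ is central in $G$. The center of $G$ is trivial unless $K$ is a torus knot \cite{BZ66}. For a torus knot it is generated by the regular fiber, which is nonzero in homology. Since $\lambda$ is null-homologous and has infinite order, $k=l$.
\end{proof}

\begin{thebibliography}{MWW22}

\bibitem[BN05]{BN05}
Dror Bar-Natan.
\newblock Khovanov's homology for tangles and cobordisms.
\newblock {\em Geom. Topol.}, \textbf{9}:1443--1499, 2005.

\bibitem[BS15]{BS15}
Joshua Batson and Cotton Seed.
\newblock A link-splitting spectral sequence in Khovanov homology.
\newblock {\em Duke Math. J.}, \textbf{164}(5):801--841, 2015.

\bibitem[Bud07]{Bud07}
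Ryan Budney.
\newblock Little cubes and long knots.
\newblock {\em Topology}, \textbf{46}(1):1--27, 2007.

\bibitem[BZ66]{BZ66}
Gerhard Burde and Heiner Zieschang.
\newblock Eine Kennzeichnung der Torusknoten.
\newblock {\em Math. Ann.}, \textbf{167}:169--176, 1966.

\bibitem[Hat83]{Hat83}
Allen Hatcher.
\newblock A proof of the Smale conjecture, $\Diff(S^3)\simeq O(4)$.
\newblock {\em Ann. of Math.}, \textbf{117}(3):553--607, 1983.

\bibitem[HS24]{HS24}
Kyle Hayden and Isaac Sundberg.
\newblock Khovanov homology and exotic surfaces in the 4-ball.
\newblock {\em J. Reine Angew. Math.}, \textbf{809}:217--246, 2024.

\bibitem[Jac04]{Jac04}
Magnus Jacobsson.
\newblock An invariant of link cobordisms from Khovanov homology.
\newblock {\em Algebr. Geom. Topol.}, \textbf{4}:1211--1251, 2004.

\bibitem[JZ20]{JZ20}
Andr\'as Juh\'asz and Ian Zemke.
\newblock Distinguishing slice disks using knot Floer homology.
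\newblock {\em Selecta Math. (N.S.)}, \textbf{26}(1), Paper No. 5, 2020.

\bibitem[Kho00]{Kho00}
Mikhail Khovanov.
\newblock A categorification of the Jones polynomial.
\newblock {\em Duke Math. J.}, \textbf{101}(3):359--426, 2000.

\bibitem[Kho06]{Kho06}
Mikhail Khovanov.
\newblock Link homology and Frobenius extensions.
\newblock {\em Fund. Math.}, \textbf{190}:179--190, 2006.

\bibitem[Lit79]{Lit79}
R.~A. Litherland.
\newblock Deforming twist-spun knots.
\newblock {\em Trans. Amer. Math. Soc.}, \textbf{250}:311--331, 1979.

\bibitem[LS22]{LS22}
Robert Lipshitz and Sucharit Sarkar.
\newblock A mixed invariant of nonorientable surfaces in equivariant Khovanov homology.
\newblock {\em Trans. Amer. Math. Soc.}, \textbf{375}, 2022.

\bibitem[MWW22]{MWW22}
Scott Morrison, Kevin Walker, and Paul Wedrich.
\newblock Invariants of 4-manifolds from Khovanov--Rozansky link homology.
\newblock {\em Geom. Topol.}, \textbf{26}(8):3367--3420, 2022.

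\bibitem[RZ26]{RZ26}
Qiuyu Ren and Fang-Rong Zhan.
\newblock Insensitivity of Khovanov homology under rim surgery.
\newblock arXiv:2607.25302, 2026.

\bibitem[San26]{San26}
Taketo Sano.
\newblock A $y$-ification of Khovanov homology.
\newblock arXiv:2602.17435, 2026.

\bibitem[Sar15]{Sar15}
Sucharit Sarkar.
\newblock Moving basepoints and the induced automorphisms of link Floer homology.
\newblock {\em Algebr. Geom. Topol.}, \textbf{15}(5):2479--2515, 2015.

\bibitem[SS22]{SS22}
Isaac Sundberg and Jonah Swann.
\newblock Relative Khovanov--Jacobsson classes.
\newblock {\em Algebr. Geom. Topol.}, \textbf{22}, 2022. arXiv:2103.01438.

\bibitem[Weh10]{Weh10}
Stephan~M. Wehrli.
\newblock Mutation invariance of Khovanov homology over $\mathbb{F}_2$.
\newblock {\em Quantum Topol.}, \textbf{1}(2):111--128, 2010.

\bibitem[Yoo26]{Yoo26}
Sang Woo Yoon.
\newblock Khovanov homology and roll-spun slice disks.
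\newblock arXiv:2607.16837, 2026.

\end{thebibliography}

\end{document}
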